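\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}

\def\N{\mathbb{N}}
\def\M{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\im}{im}

\title{Independent antichains in ages of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a classical theorem of Fra\"{\i}ss\'e, the hereditary classes of finite graphs with the joint embedding property are precisely the ages, that is, the classes formed by the finite induced subgraphs of one countable graph. An age that contains a copy of the poset of finite subsets of $\N$ is clearly not well-quasi-ordered by the induced subgraph relation. Whether this poset is the only obstruction is the first of five open questions on well-quasi-ordering listed by Pouzet and Zaguia. We answer it in the affirmative. Consequently, an age that is not well-quasi-ordered has continuum many subages, and no age is minimal with respect to not being well-quasi-ordered.
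\end{abstract}

\section{Introduction}

Finite graphs are well-quasi-ordered by the minor relation \cite{RS}, but not by the induced subgraph relation. Infinite antichains of induced subgraphs come in a great variety of shapes, and no description of all of them is known. One may still hope for a single obstruction to well-quasi-ordering if a class of graphs is viewed only as a poset.

The natural setting for this question is that of \emph{ages}, the hereditary classes in which any two graphs are induced subgraphs of a third. Pouzet and Zaguia \cite{PZ} list five central questions about well-quasi-ordered hereditary classes. Their Problem~1 asks whether the following is true:
\begin{quote}
an age of finite graphs fails to be well-quasi-ordered if and only if it embeds the poset of finite subsets of $\N$ ordered by inclusion.
\end{quote}
Joint embedding cannot be dropped here, as the hereditary closure of the cycles shows. For classes closed under disjoint union the statement is easy: by Higman's lemma \cite{Higman} an infinite antichain yields one consisting of connected graphs, and we can take disjoint unions of these. In a general age, however, we do not control how graphs are put together. It is conceivable that large members of an antichain cannot be combined without creating the smaller ones.

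The closest earlier work that we know of is \cite{PZ} itself, which treats posets of width two and bipartite permutation graphs. For \emph{labelled} graphs, Dumas and Lopez \cite{DL} recently found regular antichains in every hereditary class of bounded clique-width that is not 2-well-quasi-ordered. Duron, M\"ahlmann and Toru\'nczyk \cite{DuMT} then proved that no hereditary class of unbounded clique-width is 2-well-quasi-ordered. These results do not decide the unlabelled question, and they do not concern the way in which members of an antichain combine.

We show that the statement above holds for all ages of graphs (Theorem~\ref{thm:main}). The method has parallels with the construction of minimal classes of unbounded clique-width by Collins, Foniok, Korpelainen, Lozin and Zamaraev \cite{CFKLZ}, later extended in \cite{BC}. They arrange a graph in identical rows, with consecutive columns joined by a matching, its bipartite complement or a chain graph. They then cut every graph of a proper subclass into strips that interact through boundedly many similarity classes. We find a similar array of rows and columns inside a hypothetical counterexample, and obtain a contradiction by counting similarity classes and cutting into strips. The other main tool is the dichotomy of Dreier, M\"ahlmann and Toru\'nczyk \cite{DrMT} for monadically dependent classes.

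Section~\ref{sec:pre} fixes the terminology. Section~\ref{sec:wild} deals with ages that are not monadically dependent. In Section~\ref{sec:critical}, we reduce the problem to ages of a special kind, which we call critical, and in Section~\ref{sec:tame} we show that a critical age cannot be monadically dependent. Section~\ref{sec:conclusion} derives the main result and poses two problems.

\section{Preliminaries}
\label{sec:pre}

Graphs are simple and may be infinite, but classes consist of finite graphs. We identify a set of vertices with the subgraph it induces, and say that $H$ \emph{embeds} in $G$ if $H$ is isomorphic to an induced subgraph of $G$. The \emph{relation} of a vertex $x$ to a vertex $y$ is one of: equal, adjacent, distinct and non-adjacent. In a \emph{coloured} graph every vertex has a colour from a fixed finite set, and embeddings preserve colours.

The \emph{age} of a (coloured) graph is the class of finite graphs that embed in it. A non-empty class is the age of a countable graph if and only if it is hereditary and any two of its members embed in a third \cite{Fraisse}. Two finite graphs have only finitely many joint embeddings without extra vertices. This gives two facts that we use freely. The intersection of a chain of ages is an age. Also, given graphs $T_1,T_2,\ldots$ and a non-principal ultrafilter on $\N$, the finite graphs that embed in almost all $T_i$ form an age, which we call a \emph{limit} of the sequence.

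Let $\cA$ be an age. A sequence $S_1,S_2,\ldots$ of finite vertex sets in a graph whose age is contained in $\cA$ is \emph{independent} if no $S_i$ embeds in $\bigcup_{j\ne i}S_j$. In this case $F\mapsto\bigcup_{i\in F}S_i$ embeds the poset of finite subsets of $\N$ in $\cA$.

For every age and every infinite cardinal $\kappa$ there is a graph $\M$ with this age that is \emph{saturated} in the following sense \cite{Hodges}. A set of at most $\kappa$ quantifier-free conditions on countably many unknown vertices, with parameters from $\M$, has a solution in $\M$ whenever each of its finite subsets has one. For $X\subseteq\M$ and a finite $F\subseteq\M$, let $\age_F(X)$ be the age of $X$ after each vertex is additionally coloured by its relations to the vertices of $F$.

\medskip
A \emph{row system} is a graph whose vertices are written $u(t)$, where $u$ ranges over a set $\Omega$ of \emph{columns} and $t$ over a linearly ordered set of \emph{rows}. We require that $u(t)\ne v(t)$ for $u\ne v$, and that the relation of $u(s)$ to $v(t)$ depends only on $u$, $v$ and on whether $s<t$, $s=t$ or $s>t$. Unless stated otherwise, the rows are $0,1,2,\ldots$ Then different columns are disjoint, and each column either consists of distinct vertices or is \emph{constant}, that is, a single vertex. In a coloured row system every column has one colour. To \emph{move} a set of vertices is to replace each $u(t)$ in it by $u(t+c)$ for a fixed $c$.

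Distinct columns $u,v$ are \emph{linked} if the adjacency of $u(s)$ and $v(t)$ is not the same in all three cases $s<t$, $s=t$, $s>t$. This defines the \emph{link graph}, in which we measure distances between columns. Constant columns are isolated in it. The graphs $\mathcal P^{\alpha}$ of \cite{CFKLZ} are row systems whose link graph is a path.

The \emph{type} of a column $v$ consists of its colour and the relations of $u(0)$ to $v(1)$ for all $u\in\Omega$. Its \emph{$U$-type}, for a finite $U\subseteq\Omega$, is obtained by keeping only $u\in U$. A vertex has the type of its column. Thus types are the similarity classes of a row with respect to the earlier rows.

\medskip
A \emph{$k$-flip} of a graph is obtained by partitioning its vertices into at most $k$ parts and complementing the edges between some pairs of parts and inside some parts.

Let $I$ be a linearly ordered set and $r\ge1$. An \emph{$r$-crossing} over $I$ consists of \emph{roots} $x_i,y_j$ and disjoint $r$-vertex paths $\pi_{i,j}$, for $i,j\in I$, with the following further edges.
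\begin{itemize}
\item In the \emph{star} crossing, $x_i$ is adjacent to the first vertex of each $\pi_{i,j}$, and $y_j$ to the last vertex of each $\pi_{i,j}$.
\item The \emph{clique} crossing is the star crossing with the neighbourhood of each root made a clique.
\item In the \emph{half-graph} crossing, $x_i$ is adjacent to the first vertex of $\pi_{i',j}$ whenever $i\le i'$, and $y_j$ to the last vertex of $\pi_{i,j'}$ whenever $j\le j'$.
\end{itemize}
A crossing has $r+2$ \emph{layers}: the roots $x_i$, the first, \ldots, $r$-th vertices of the paths, and the roots $y_j$. A \emph{flipped} crossing is a flip whose parts are the layers. The \emph{comparability grid} over $I$ has vertex set $I\times I$, with $(i,j)$ adjacent to $(i',j')$ if $i=i'$, or $j=j'$, or $i<i'\Leftrightarrow j<j'$. The \emph{order} of any of these graphs is $|I|$.

A class is \emph{monadically dependent} if one cannot obtain all graphs from it by colouring vertices, redefining adjacency by a fixed first-order formula, and deleting vertices. Such a class has bounded VC-dimension. By the Sauer--Shelah lemma \cite{Sauer}, the number of distinct neighbourhoods in a set of $s$ vertices is then bounded by a polynomial in $s$. Apart from this, we need only the following result.

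\begin{theorem}[\cite{DrMT}]\label{thm:dmt}
Let $\cA$ be a hereditary class of graphs.
\begin{itemize}
\item[{\rm (a)}] If $\cA$ is monadically dependent, then for every $\rho$ there is $k$, and for every $m$ there is $N$, with the following property. For every $G\in\cA$ and every $W\subseteq V(G)$ with $|W|\ge N$, there are two $m$-element subsets of $W$ that are at distance more than $\rho$ in some $k$-flip of $G$.
\item[{\rm (b)}] Otherwise $\cA$ contains comparability grids of all finite orders or, for some $r$, flipped $r$-crossings of one of the three kinds of all finite orders.
\end{itemize}
\end{theorem}

\section{Ages that are not monadically dependent}
\label{sec:wild}

There are finitely many ways to flip $r+2$ layers. In case (b) of Theorem~\ref{thm:dmt}, the class therefore contains the age of a comparability grid or of a flipped crossing over the positive rationals. We find an independent sequence in each of these ages.

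\subsection{The basic patterns}

\begin{lemma}\label{lem:basic}
The age of an infinite comparability grid, and that of an infinite flipped star or clique crossing, has an independent sequence.
\end{lemma}

\begin{proof}
A comparability grid contains all finite permutation graphs, and hence all disjoint unions of caterpillars. Attach two leaves to each end of a path with $l\ge2$ vertices. The resulting caterpillars are connected and pairwise incomparable, so they are independent in their disjoint union.

The star crossing is a subdivided complete bipartite graph. It contains an induced disjoint union of cycles with infinitely many cycles of each length $2m(r+1)$, $m\ge2$. In the clique crossing the same paths, without the roots, induce disjoint cycles of lengths $2mr$. Let $S_m$ consist of $5(r+2)^2+1$ of the cycles corresponding to $m$.

Suppose that, in the flipped crossing, $S_m$ embeds in the union of the other sets. Undoing the flip in $S_m$ and in its image gives two graphs of maximum degree at most 2 on the same vertex set, each an $(r+2)^2$-flip of the other. They differ on at most four pairs at each vertex, so every part involved in this flip has at most five vertices. Some cycle of $S_m$ avoids all such parts, and so it is a cycle in both graphs. But the other sets have no cycle of this length.
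\end{proof}

\subsection{Half-graph crossings}

Here the cycles are found in the link graph, that is, we close up the arrays of \cite{CFKLZ} into cylinders.

\begin{lemma}\label{lem:half}
The age of an infinite flipped half-graph crossing has an independent sequence.
\end{lemma}

\begin{proof}
For $m\ge2$ choose integers $c_m\ge0$ so that the intervals $[c_m+1,c_m+m]$ are disjoint. Let $Z_m$ consist of the \emph{cells}
\[
(c_m+1,c_m+1),\quad (c_m+m,c_m+m),\quad (I,I+1),\quad (I+1,I)\qquad (c_m<I<c_m+m).
\]
Regarded as edges of a bipartite graph, these cells form a cycle of length $2m$. For a finite set $H_m$ of rationals in $(0,1)$, let $S_m$ consist of the paths $\pi_{I+h,J+h}$ and the roots $x_{I+h},y_{J+h}$, where $(I,J)\in Z_m$ and $h\in H_m$. This is a row system with rows $H_m$, and its link graph is a cycle of length $2m(r+1)$. We choose $H_2,H_3,\ldots$ in turn, each sufficiently large in terms of $m$, $r$ and the sizes of the earlier sets.

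Suppose that $S_m$ embeds in the union of the other sets, and discard the rows whose images meet an earlier set. By Ramsey's theorem we can keep five rows, renamed $1,\ldots,5$, with the following properties.
\begin{itemize}
\item Each column is mapped into one layer. It thus gives a sequence of five indices $i$, or of five indices $j$, or both. In the last case $j-i\in\{-1,0,1\}$ is constant.
\item For any two of these sequences $f,g$, possibly equal, the comparison of $f(s)$ with $g(t)$ depends only on the comparison of $s$ with $t$. The same holds for their integer parts.
\end{itemize}
Say that $f$ and $g$ \emph{interleave} if the comparison of $f(s)$ with $g(t)$ is not the same for all $s,t$. Comparing $g(3)$ with $f(1),\ldots,f(5)$, we see that this happens exactly when $f,g$ are increasing and $f(s)<g(t)$, $g(s)<f(t)$ for all $s<t$, or the same holds with all inequalities reversed. Hence interleaving is transitive.

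The images of two columns are linked precisely when they consist of
\begin{itemize}
\item roots $x_i$ and first vertices of paths, with interleaving indices $i$; or
\item roots $y_j$ and last vertices of paths, with interleaving indices $j$; or
\item consecutive vertices of the same five paths.
\end{itemize}
Two columns of roots from the same layer with a common neighbour in the link graph would have the same neighbourhood, which is impossible in a cycle of length at least 8. So every column of path vertices has one neighbour in the preceding layer and one in the following layer. The cycle therefore consists of $2m$ sequences of paths $P_1,\ldots,P_{2m}$, joined alternately at roots $x_i$ and at roots $y_j$. Cyclically consecutive sequences interleave in one index. They do not interleave in the other, since the cycle has no chord.

Let $f$ and $g$ be the interleaving index sequences of two consecutive $P$'s, say increasing. If the integer parts of $f$ are not constant, then $f(t+3)>f(t)+2$. As the other indices differ from $f$ and $g$ by constants in $\{-1,0,1\}$, they interleave too, a contradiction. So each $P_k$ stays in one cell. Consecutive cells are distinct, since otherwise both indices again interleave, and they share their first and second coordinates alternately. This gives a closed non-backtracking walk of length $2m$ in a disjoint union of cycles of length more than $2m$, which is impossible.
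\end{proof}

\section{Critical ages}
\label{sec:critical}

An age $\cB$ of coloured graphs is \emph{critical} for an infinite antichain in $\cB$ if no proper subage of $\cB$ contains infinitely many members of the antichain. We say that $\cB$ is \emph{over} $\cA$ if its members belong to $\cA$ when the colours are forgotten.

\begin{lemma}\label{lem:critical}
Let $G_1,G_2,\ldots$ be an antichain in an age $\cA$. If there is no critical age over $\cA$, then $\cA$ has an independent sequence consisting of copies of some of the $G_l$.
\end{lemma}

\begin{proof}
We work with countable subsets of a saturated graph $\M$ with age $\cA$. Let $\lev(X)$ be the set of all $l$ such that $G_l$ embeds in $X$. A \emph{state} over a finite set $C$ is a pair $(X,J)$, where $X$ is disjoint from $C$ and $J$ is an infinite subset of $\lev(C\cup X)$. A state $(X',J')$ is \emph{below} $(X,J)$ if $\age_C(X')\subseteq\age_C(X)$ and $J'\subseteq J$. For $D\subseteq C$, the set $\lev(D\cup X)$ depends only on $\age_C(X)$, and does so monotonically. By saturation, every subage of $\age_C(X)$ has the form $\age_C(X')$.

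A set $D\subseteq C$ \emph{supports} $(X,J)$ if $J\cap\lev(D\cup X)$ is infinite. Call $(X,J)$ \emph{settled} if
\begin{itemize}
\item[(i)] all states below it have the same supporting sets, and
\item[(ii)] for every $l\in J$ and every state below it, there is a still lower state $(X',J')$ with $l\notin\lev(C\cup X')$.
\end{itemize}
Both properties pass to lower states. We claim that every state has a settled state below it.

For (i), take a lower state with as few supporting sets as possible. Suppose that no state below this one satisfies (ii). Then there are descending states $(X_k,J_k)$, $k\ge0$, and numbers $l_k\in J_{k-1}$, $k\ge1$, such that $l_k<\min J_k$ and
\begin{equation}\label{eq:persist}
l_k\in\lev(C\cup X')\quad\text{for every state $(X',J')$ below $(X_k,J_k)$.}
\end{equation}
Every $\lev(C\cup X_k)$ contains all the $l_i$: by \eqref{eq:persist} if $i\le k$, and because $l_i\in J_k$ if $i>k$. The property of containing all the $l_i$ passes to intersections of chains of ages. By Zorn's lemma there is a minimal age $\cB=\age_C(X)$ with this property inside all the ages $\age_C(X_k)$.

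If $\age_C(X')\subseteq\cB$ and $\lev(C\cup X')$ contains infinitely many $l_i$, then by \eqref{eq:persist} it contains all of them, so $\age_C(X')=\cB$. Choose copies of the graphs $G_{l_i}$ in $C\cup X$. Infinitely many of them meet $C$ in the same set. Their parts outside $C$ form an antichain in $\cB$, and $\cB$ is critical for it. This contradiction proves the claim.

We now choose copies $S_1,S_2,\ldots$ of graphs $G_{l_1},G_{l_2},\ldots$ for a new sequence $l_1,l_2,\ldots$ Put $C_i=\bigcup_{k<i}S_k$. We maintain a settled state $(X_i,J_i)$ over $C_i$ and a set $T_i$ supporting it, such that
\begin{equation}\label{eq:omit}
l_j\notin\lev\Bigl(T_i\cup X_i\cup\bigcup_{k<i,\ k\ne j}S_k\Bigr)\qquad\text{for all } j<i.
\end{equation}
Start with any settled state over $C_1=T_1=\emptyset$. At step $i$, choose $l_i\in J_i$ and a copy $S_i\subseteq T_i\cup X_i$ of $G_{l_i}$, and let $E=S_i\cap X_i$. Take a settled state $(X,J)$ over $C_{i+1}$ below $(X_i\setminus E,J_i)$. Then $(E\cup X,J)$ is a state over $C_i$ below $(X_i,J_i)$. By (ii), there is a state $(Y,J_{i+1})$ below it with $l_i\notin\lev(C_i\cup Y)$.

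Every finite subset of $Y$ embeds in $E\cup X$ preserving its relations to $C_i$. Taking an ultrafilter limit of these embeddings and using saturation, we may assume that $Y=E'\cup X_{i+1}$, where $E'\subseteq E$ and $\age_{C_{i+1}}(X_{i+1})\subseteq\age_{C_{i+1}}(X)$. The state $(X_{i+1},J_{i+1})$ is below $(X,J)$, so it is settled. By (i), $T_i$ supports $(Y,J_{i+1})$, and hence $T_{i+1}=T_i\cup E'$ supports $(X_{i+1},J_{i+1})$.

Condition \eqref{eq:omit} holds for $j=i$ by the choice of $Y$. It persists for $j<i$ because $S_i\subseteq T_i\cup E$ and $\age_{C_i}(E\cup X_{i+1})\subseteq\age_{C_i}(X_i)$. Since \eqref{eq:omit} holds for all $i$, the sequence $S_1,S_2,\ldots$ is independent.
\end{proof}

\section{Monadically dependent ages}
\label{sec:tame}

In this section, we prove that there is no critical age over a monadically dependent age $\cA$. Suppose that there is one. Choose an age $\cB$ over $\cA$, an antichain $G_1,G_2,\ldots$ for which it is critical, and a graph $H\in\cB$ that embeds in no $G_l$, so that
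\[
n=|V(H)| \text{ is as small as possible.}
\]
Such a choice exists, since one member of the antichain can be removed and used as $H$. Any union of copies of all the $G_l$ in a graph with age $\cB$ has age $\cB$. So every colour that occurs in $\cB$ occurs in some $G_l$, and therefore $n\ge2$.

A \emph{refinement} is an age of graphs with a finer finite colouring, whose members lie in $\cB$ when the extra colours are forgotten. A \emph{block of level $l$} is a graph that becomes $G_l$ in this way. A refinement is \emph{large} if it contains blocks of infinitely many levels. By criticality, it then contains blocks of all levels. Each level has finitely many possible blocks, so the intersection of a chain of large refinements is large. Hence every large refinement contains a \emph{minimal} one, that is, one with no proper large subage.

\begin{lemma}\label{lem:small}
In a minimal refinement, every graph with fewer than $n$ vertices embeds in all blocks of sufficiently large level.
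\end{lemma}

\begin{proof}
Otherwise take blocks of infinitely many distinct levels in which it does not embed. They form an antichain for which the refinement is critical, contrary to the choice of $n$.
\end{proof}

\subsection{The row system}

\begin{lemma}\label{lem:system}
There is a row system $\cN$ with age $\cB$ such that
\begin{itemize}
\item[{\rm (a)}] for every $l$, some set $B_l$ of columns induces a copy $B_l(t)$ of $G_l$ in each row $t$;
\item[{\rm (b)}] for every finite set $U$ of columns, the age of $\cN$ coloured by $U$-types is a minimal refinement.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa=(2^{2^{\aleph_0}})^+$, and let $\M$ have age $\cB$ and be saturated for $\kappa$ conditions. Let $\Omega$ be the disjoint union of the sets $V(G_l)$. Call a map $x:\Omega\to\M$ \emph{full} if it restricts to an embedding on each $G_l$. We construct full maps $x_\xi$ for $\xi<\kappa$. Writing $X_\eta=\bigcup_{\zeta<\eta}\im x_\zeta$, we require that, for all $\eta\le\xi$ and all finite $F\subseteq X_\eta$, the refinement $\age_F(\im x_\eta)$ is minimal and equals $\age_F(\bigcup_{\eta\le\zeta\le\xi}\im x_\zeta)$.

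At stage $\xi$, call a full map $x$ \emph{admissible} if
\[
\age_F\Bigl(\im x\cup\bigcup_{\eta\le\zeta<\xi}\im x_\zeta\Bigr)\subseteq\age_F(\im x_\eta)
\quad\text{for all $\eta<\xi$ and all finite $F\subseteq X_\eta$.}
\]
These are quantifier-free conditions on $x$. Any finitely many of them are satisfied by $x_\eta$, where $\eta$ is the largest index involved. So admissible maps exist.

Write $x\le x'$ if $\age_F(\im x)\subseteq\age_F(\im x')$ for all finite $F\subseteq X_\xi$. A full map below an admissible one is admissible, and chains have lower bounds by saturation. Let $x_\xi$ be an admissible map that is minimal in this quasi-order.

Suppose that some $\age_F(\im x_\xi)$ has a proper large subage $\cB'$. For each $L$, some member of $\cB'$ contains blocks of levels $1,\ldots,L$, and this member embeds in $\im x_\xi$. By saturation there is a full map $x\le x_\xi$ with $\age_F(\im x)\subseteq\cB'$, contradicting minimality. This completes the construction.

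Colour each pair $\eta<\xi$ by all the relations of $x_\eta(u)$ to $x_\eta(v)$ and to $x_\xi(v)$, for $u,v\in\Omega$. There are at most $2^{\aleph_0}$ colours. By the Erd\H{o}s--Rado theorem \cite{ER}, namely $(2^\lambda)^+\to(\lambda^+)^2_\lambda$ with $\lambda=2^{\aleph_0}$, there is a homogeneous sequence $\xi_0<\xi_1<\cdots$. Put $u(t)=x_{\xi_t}(u)$ and identify equal columns. This is a row system satisfying (a), so its age is $\cB$.

For (b), let $F=\{u(0):u\in U\}$. Any finite subset of $\cN$ can be moved out of row 0. So the age in question is a large subage of the minimal refinement $\age_F(\im x_{\xi_0+1})$, and hence equals it.
\end{proof}

We fix $\cN$ for the rest of the section. The next lemma bounds the number of similarity classes near any column. It is in the spirit of the decompositions along indiscernible sequences in \cite{BL}.

\begin{lemma}\label{lem:ball}
There is $K$ such that the columns within distance $n$ of any given column have at most $K$ types.
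\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:dmt}(a) with $\rho=2n+2$ to obtain $k$, and then with $m=(2n+1)k^{n+1}$ to obtain $N$. Let $K=c(n+1)k^{2m(n+1)}$, where $c$ is the number of colours of $\cB$.

Suppose that a column $z$ violates the bound. Then there are more than $k^{2m(n+1)}$ paths $z=u_0,u_1,\ldots,u_e$ in the link graph, of the same length $e\le n$, whose last columns have the same colour and distinct types. Here $e\ge1$, so none of the columns involved is constant. Let $G$ consist of the vertices of these columns in rows $1,\ldots,N$ together with, for any two of the last columns, a vertex of row 0 adjacent to exactly one of them. There are $m$-element sets $A,A'$ of rows and a $k$-flip of $G$ in which $z(A)$ and $z(A')$ are at distance more than $2n+2$.

Two of the paths, $(u_j)$ and $(u'_j)$, have $u_j(t)$ and $u'_j(t)$ in the same part of the flip for all $j$ and all $t\in A\cup A'$. Let $y$ be the vertex that distinguishes $u_e$ from $u'_e$. After the flip, $y$ is still adjacent to one of $u_e(t),u'_e(t)$ for every $t\in A\cup A'$.

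Choose $2n+1$ rows of $A$ on which the parts containing $u_0(t),\ldots,u_e(t)$ do not depend on $t$. On these rows, consecutive columns of either path remain linked after the flip. So a vertex $u_{j+1}(t)$ in any chosen row but the first or the last has a neighbour $u_j(t')$ in the same or a neighbouring chosen row, and likewise for $(u'_j)$. Starting in the middle row, we reach $z(A)$ from $y$ in at most $n+1$ steps. The same holds for $z(A')$, a contradiction.
\end{proof}

For $R\subseteq V(H)$, an \emph{$R$-copy} is an embedding $\varphi$ of $H[R]$ in $\cN$, and $\col(\varphi)$ is the set of columns it uses. The \emph{$R$-window} defined by $\varphi$ and a finite set $U$ of columns consists of all $R$-copies that give each vertex of $R$ the same $U$-type as $\varphi$ does. A \emph{subwindow} is defined by a member of the window and a finite superset of $U$. We omit $R$ when $R=V(H)$. Windows have the following properties.
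\begin{itemize}
\item[(W1)] Every window has a member in the set $S=\bigcup_l B_l(l)$.
\item[(W2)] If $R\ne V(H)$, every $R$-window has a member in $B_l(0)$ for all large $l$.
\item[(W3)] No copy of $H$ uses a constant column.
\end{itemize}
Indeed, (W1) follows from Lemma~\ref{lem:system}(b), and (W2) from Lemmas~\ref{lem:system}(b) and~\ref{lem:small}. For (W3), suppose that a copy maps $p\in V(H)$ to a constant column $v$. No other column has the $\{v\}$-type of $v$. Applying (W2) with $U=\{v\}$ to $\{p\}$ and to $V(H)\setminus\{p\}$, we find $H$ in some $G_l$.

A vertex of $H$ is \emph{fixed} in a window if all members give it the same type. Let $\cW$ be a window with as many fixed vertices as possible, and let $U$ be the set of columns defining it. Call the other vertices of $H$ \emph{free}. A free vertex receives infinitely many types in every subwindow of $\cW$, since otherwise it would be fixed in a further subwindow.

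\subsection{Cutting into strips}

\begin{lemma}\label{lem:free}
Some vertex of $H$ is free.
\end{lemma}

\begin{proof}
Suppose that every $p\in V(H)$ is fixed, with type $\tau_p$. Call a column, and its vertices, \emph{active} if it has one of these types. By (W3), active columns are not constant. Give each column $u$ a \emph{label} recording its $U$-type and, for every $p$, whether $u$ has type $\tau_p$ and the relation of $u(0)$ to $v(1)$ for columns $v$ of type $\tau_p$. There are finitely many labels, and
\begin{equation}\label{eq:labels}
\text{for active $u,v$ and $s<t$, the labels determine the adjacency of $u(s)$ and $v(t)$.}
\end{equation}

The \emph{letter} of a set $T\subseteq S$ in row $l$ is the set of isomorphism types of labelled graphs induced by at most $n$ active vertices of $T$ in that row. The alphabet of letters is finite. A word of length at most $n$ is \emph{bad} if we can choose a graph from each of its letters so that these graphs, joined according to \eqref{eq:labels}, form $H$ with the $U$-types prescribed by $\cW$. Thus $T$ contains a member of $\cW$ if and only if its sequence of letters has a bad subsequence. A set of letters is \emph{safe} if no bad word can be written with them.

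Fix a level $h$ and let $q=|V(G_h)|$. For every infinite $L\subseteq\N$, criticality gives a copy of $G_h$ in $\bigcup_{l\in L}B_l(l)$. It lies in the union of $q$ of these sets, so its letters there form a word of length $q$. By Ramsey's theorem we obtain infinite sets $L_1\supseteq L_2\supseteq\cdots$ and words $w_1,w_2,\ldots$ with the following property: for all $l_1<\cdots<l_q$ in $L_h$, the union of the sets $B_{l_i}(l_i)$ contains a copy of $G_h$ with word $w_h$.

As $H$ does not embed in $G_h$, the word $w_h$ has no bad subsequence. Factorise it greedily as
\[
w_h=w^0c_1w^1\cdots c_ew^e,
\]
where the $c_i$ are letters and each $w^i$ is a longest, possibly empty, factor whose set $\Gamma_i$ of letters is safe. Each $w^{i-1}c_i$ contains all the letters of some bad word. The same bad word cannot arise $n$ times, or it would be a subsequence of $w_h$. So $e$ is bounded independently of $h$. Hence $e$ and $\Gamma_0,\ldots,\Gamma_e$ are the same for infinitely many levels $h_1<h_2<\cdots$.

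For each $j$, choose $k_1<\cdots<k_e$ in $L_{h_j}$ with sufficiently many elements of $L_{h_j}$ in each of the $e+1$ gaps they determine. Choose copies of $G_{h_1},\ldots,G_{h_j}$ with words $w_{h_1},\ldots,w_{h_j}$, so that each has its letter $c_i$ in row $k_i$ and all other rows used are distinct for distinct copies. Let $T_j$ be the union of these copies.

Divide the active vertices of $T_j$ into $2e+1$ \emph{strips}, namely the rows $k_i$ and the gaps. No strip contains a member of $\cW$. Indeed, the strip in row $k_i$ lies in a copy of $G_{k_i}$, and all letters in a gap belong to one safe set.

Colour $T_j$ by labels and strips. A limit of $T_1,T_2,\ldots$ is a large refinement, so it contains a minimal refinement $\cB'$. If we retain only the $U$-types, then $\cB'$ becomes a large subage of the age in Lemma~\ref{lem:system}(b), and hence equals it. So $\cB'$ contains a colouring $H'$ of $H$ with the $U$-types prescribed by $\cW$. Embedded in some $T_j$, the graph $H'$ is a member of $\cW$. Therefore all its vertices are active and it meets at least two strips.

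Split $H'$ into the part in its first strip and the rest. Both parts have fewer than $n$ vertices, so by Lemma~\ref{lem:small} some block of $\cB'$ contains both. This block embeds in some $T_j$, where the two parts lie in different strips. By \eqref{eq:labels} they are joined exactly as in $H'$. Thus $H$ embeds in some $G_l$, a contradiction.
\end{proof}

\subsection{Counting similarity classes}

A subwindow of $\cW$, defined by a set $U'$, \emph{avoids} a finite set $U_0$ of columns if no column within distance $n$ of $U_0$ has a $U'$-type that the subwindow prescribes for a free vertex. Every subwindow of $\cW$ has a further subwindow avoiding $U_0$. Indeed, by Lemma~\ref{lem:ball} only finitely many types have to be excluded, and we can exclude them for each free vertex in turn.

The \emph{components} of an $R$-copy are those of the graph on $R$ in which two vertices are joined if their columns are equal or linked. Two copies of parts of $H$ are \emph{detached} if no column of one is equal or linked to a column of the other. Moving either of them then leaves the relations between them unchanged.

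\begin{lemma}\label{lem:disconnected}
Some member of $\cW$ has at least two components.
\end{lemma}

\begin{proof}
Take $\varphi_0\in\cW$ and a subwindow avoiding $\col(\varphi_0)$. By (W1), this subwindow has a member $\varphi$ in $S$. Since $H$ embeds in no $G_l$, the copy $\varphi$ uses at least two rows. Let $Z$ be the set of vertices it maps to the last of these rows, and let $Y=V(H)\setminus Z$.

Suppose first that all vertices of $Z$ are fixed. Then $\varphi$ and $\varphi_0$ give them the same types. So $\varphi|_Y$, together with $\varphi_0|_Z$ moved beyond it, is a member of $\cW$. By Lemma~\ref{lem:free} there is a free vertex in $Y$, and its column is at distance more than $n$ from the columns used for $Z$.

Now suppose that $Z$ contains a free vertex. Take the subwindow defined by $\varphi$ and $U\cup\col(\varphi|_Y)$, and a member $\varphi'$ of a further subwindow avoiding $\col(\varphi|_Y)$. Then $\varphi|_Y$, together with $\varphi'|_Z$ moved beyond it, is a member of $\cW$. The column of the free vertex of $Z$ is at distance more than $n$ from the columns used for $Y$.

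In both cases the new copy has more than one component.
\end{proof}

\begin{theorem}\label{thm:tame}
There is no critical age over a monadically dependent age.
\end{theorem}

\begin{proof}
We keep the assumptions of this section. Choose $\varphi\in\cW$ and a component $Z$ of $\varphi$ containing a free vertex $p$, so that $|Z|$ is as small as possible. By Lemmas~\ref{lem:free} and~\ref{lem:disconnected}, this is possible and $Y=V(H)\setminus Z$ is non-empty. Let $\psi_0=\varphi|_Y$.

Say that a $Z$-copy $\zeta$ \emph{fits} a $Y$-copy $\psi$ if they form a copy of $H$ when $\zeta$ is moved beyond $\psi$. This depends only on the $\col(\psi)$-types of the vertices of $\zeta$. The copy $\varphi|_Z$ fits $\psi_0$, since the two are detached.

Take the subwindow of $\cW$ defined by $\varphi$ and $U\cup\col(\psi_0)$, and shrink it to avoid $\col(\psi_0)$. Let $\cZ$ be the $Z$-window given by the resulting set of columns and the types prescribed on $Z$. Every $\zeta\in\cZ$ fits $\psi_0$ and forms with it a member of $\cW$. The component of $p$ in this member lies in $Z$, so it equals $Z$ by minimality. We record three consequences.
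\begin{itemize}
\item[(1)] Every $\zeta\in\cZ$ has a single component, fits $\psi_0$, and is detached from $\psi_0$.
\item[(2)] In every subwindow of $\cZ$, the vertex $p$ receives infinitely many types. Indeed, a member of this subwindow together with $\psi_0$ defines a subwindow of $\cW$ whose members restrict to members of the given one.
\item[(3)] For any $Y$-copy $\psi$, the members of $\cZ$ that are not detached from $\psi$ give $p$ at most $nK$ types. Indeed, by (1) they map $p$ within distance $n$ of $\col(\psi)$, and Lemma~\ref{lem:ball} applies.
\end{itemize}

We show by induction on $k$ that there are $Y$-copies $\psi_1,\ldots,\psi_k$ and, for each $Q\subseteq\{1,\ldots,k\}$, a subwindow $\cZ_Q$ of $\cZ$ whose members fit $\psi_i$ if and only if $i\in Q$. For $k=0$ take $\cZ_\emptyset=\cZ$.

For the inductive step, use (2) to choose members $\zeta_{Q,0},\ldots,\zeta_{Q,nK}$ of each $\cZ_Q$ that give $p$ distinct types. Let $U'$ be a finite set of columns that distinguishes these types, and contains all the sets $\col(\zeta_{Q,i})$ and all the sets defining the windows $\cZ_Q$. By (W2), one set $B_l(0)$ contains a $Y$-copy $\psi$ with the same $U'$-types as $\psi_0$, and $Z$-copies $\zeta'_{Q,i}$ with the same $U'$-types as $\zeta_{Q,i}$. In particular, for each $Q$ the copies $\zeta'_{Q,i}$ lie in $\cZ_Q$ and give $p$ distinct types.

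Fix $Q$. By (3), some $\zeta_{Q,i}$ is detached from $\psi$. By (1), it forms a copy of $H$ with $\psi_0$ when $\psi_0$ is moved beyond it. The same is then true of $\psi$, which has the same $\col(\zeta_{Q,i})$-types as $\psi_0$. As the two are detached, $\zeta_{Q,i}$ fits $\psi$.

Again by (3), some $\zeta'_{Q,j}$ is detached from $\psi$. It does not fit $\psi$, since otherwise the two would form a copy of $H$ in $B_l(0)$.

So each $\cZ_Q$ has a subwindow whose members fit $\psi$ and a subwindow whose members do not. Setting $\psi_{k+1}=\psi$ completes the induction.

The copies $\psi_1,\ldots,\psi_k$ use a set $U_k$ of at most $nk$ columns. The $U_k$-types of the vertices of a $Z$-copy determine which $\psi_i$ it fits. All $2^k$ possibilities occur, so there are at least $2^{k/n}$ distinct $U_k$-types. But $\cA$ has bounded VC-dimension, so the number of $U_k$-types is bounded by a polynomial in $k$. For large $k$ this is a contradiction.
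\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}

Combining the last three sections, we obtain a positive answer to Problem~1 of \cite{PZ}.

\begin{theorem}\label{thm:main}
For an age $\cA$ of finite graphs, the following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\cA$ is not well-quasi-ordered by the induced subgraph relation;
\item[{\rm (b)}] $\cA$ has an independent sequence;
\item[{\rm (c)}] the poset of finite subsets of $\N$ embeds in $\cA$;
\item[{\rm (d)}] the poset of all subsets of $\N$ embeds in the poset of subages of $\cA$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a), so that $\cA$ has an infinite antichain. If $\cA$ is monadically dependent, then (b) follows from Theorem~\ref{thm:tame} and Lemma~\ref{lem:critical}. Otherwise it follows from Theorem~\ref{thm:dmt}(b) and Lemmas~\ref{lem:basic} and~\ref{lem:half}.

Given an independent sequence, we obtain (c) by mapping a finite set $F$ to the graph $\bigcup_{i\in F}S_i$, and (d) by mapping an arbitrary set $F$ to the age of this graph. Finally, (c) gives an infinite antichain and (d) gives an infinite strictly decreasing chain of hereditary subclasses, so each of them implies (a).
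\end{proof}

\begin{cor}
An age of graphs with fewer than $2^{\aleph_0}$ subages is well-quasi-ordered. So is an age of graphs all of whose proper subages are well-quasi-ordered.
\end{cor}

\begin{proof}
The first statement follows from (d). For the second, the age of $\bigcup_{i\ge2}S_i$ is a proper subage containing an infinite antichain.
\end{proof}

Thus no age is minimal with respect to containing an infinite antichain, whereas infinitely many ages are minimal with respect to unbounded clique-width \cite{CFKLZ}.

For monadically dependent ages we proved more: \emph{every} infinite antichain has infinitely many members with independent copies. In Section~\ref{sec:wild}, by contrast, we were free to choose the antichain.

\begin{problem}
Does every infinite antichain in an arbitrary age of graphs have infinitely many members with independent copies?
\end{problem}

Our argument also relies on the explicit patterns of Theorem~\ref{thm:dmt}, and on the fact that the relations between pairs of vertices determine a graph. This leaves the following question open.

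\begin{problem}
Does Theorem~\ref{thm:main} hold for ages of relational structures in any finite signature?
\end{problem}

\end{document}
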